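\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\title{Traversable wormholes in the Einstein--Dirac--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classical Einstein--Dirac--Maxwell system in four dimensions has smooth, static, geodesically complete solutions with two asymptotically flat ends, no horizon, and exponentially decaying spinor fields. Such wormholes exist for every mass $m>0$ and every charge $q$ of the Dirac field. For $|q|<m$ they can be taken purely electric, which is the case previously studied numerically. With magnetic flux we also obtain mirror-symmetric wormholes, wormholes supported by a single Dirac field and, for $|q|>m$, wormholes whose frequency is positive at both ends. The solutions are small amplitude deformations of explicit bound states on $AdS_2\times S^2$. These states belong to the negative part of the Dirac spectrum, so that their gravitational field defocuses light and opens the two ends.
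\end{abstract}

\section{Introduction and results}
\label{sect-intro}

The bridge found by Einstein and Rosen in 1935 \cite{ER} joins two asymptotically flat regions, but no signal can cross it. Morris and Thorne \cite{MT} asked what kind of matter could keep such a bridge open. By the topological censorship theorem \cite{FSW}, this matter has to violate the null energy condition. The classical examples \cite{Ellis,Bronnikov} achieve this with a scalar field whose kinetic term has the wrong sign. The classical Dirac field, on the other hand, violates the energy conditions with its usual Lagrangian. This raises the question of whether Einstein's equations, minimally coupled to massive Dirac fields and to electromagnetism, have a regular traversable wormhole among their solutions.

We use Gaussian units with $G=c=\hbar=1$ and the signature $(-,+,+,+)$. For Dirac fields $\psi_1,\dots,\psi_n$ of mass $m>0$ and charge $q\in\R$, the Einstein--Dirac--Maxwell system reads, in an orthonormal frame,
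\begin{equation}\label{edm}
\begin{cases}
i\alpha^\mu D_\mu\psi_k=m\beta\psi_k,\qquad 1\le k\le n,\\[0.5ex]
\nabla_\nu F^{\mu\nu}=4\pi q\sum_k\psi_k^*\alpha^\mu\psi_k,\\[0.5ex]
G_{\mu\nu}=8\pi T_{\mu\nu}+2F_{\mu\lambda}F_\nu{}^\lambda-\frac12g_{\mu\nu}F_{\lambda\rho}F^{\lambda\rho}.
\end{cases}
\end{equation}
Here $F=dA$, $D=\nabla-iqA$, $\alpha^0=I$, and $\alpha^1,\alpha^2,\alpha^3,\beta$ are the Hermitian Dirac matrices. The Dirac stress-energy tensor is
\[
T_{\mu\nu}=\frac12\sum_k\im\,\psi_k^*(\alpha_\mu D_\nu+\alpha_\nu D_\mu)\psi_k .
\]

We look for solutions on $\R_t\times\R_s\times S^2$ with
\begin{equation}\label{ansatz-g}
g=-N(s)^2dt^2+ds^2+r(s)^2d\Omega^2,\qquad A=-V(s)\,dt+A_P,
\end{equation}
where $N,r>0$ and $dA_P$ is $P$ times the area form of the unit sphere. The magnetic charge $P$ may vanish. It is subject to Dirac's condition
\[
d:=2qP\in\mathbb{Z},
\]
and the spinors are twisted by the line bundle of degree $d$ over $S^2$. Take $e_3=\partial_s$, and let $\hat D_1,\hat D_2$ be the twisted covariant derivatives on the unit sphere. On spinors with $\beta\xi=\xi$, the operator $\mathcal{K}=\alpha^3(\alpha^1\hat D_1+\alpha^2\hat D_2)$ is the twisted Dirac operator of $S^2$. Its eigenvalues $\kappa$ and their multiplicities $n$ are \cite{KYG,JS}
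\begin{equation}\label{kappa}
\kappa=\pm\sqrt{\ell(\ell+|d|)},\qquad n=2\ell+|d|,\qquad \ell=0,1,2,\dots,
\end{equation}
where $\ell=0$ occurs only if $d\ne0$. We fix $\kappa$ and an orthogonal basis $\xi_1,\dots,\xi_n$ of its eigenspace, with $\|\xi_k\|_{L^2}^2=1/n$, and set
\begin{equation}\label{ansatz-psi}
\psi_k=\frac{e^{-i\omega t}}{r\sqrt N}\,\bigl(a(s)-ib(s)\alpha^3\bigr)\xi_k,
\qquad u:=\begin{bmatrix}a\\ b\end{bmatrix}\in\R^2 .
\end{equation}
For $P=0$ and $\kappa=\pm1$ this is the two-fermion singlet state of Finster, Smoller and Yau \cite{FSY}. The electric flux, the local frequency and the total particle number are
\[
Q=-\frac{r^2V'}{N},\qquad W=\frac{\omega-qV}{N},\qquad \cN=\int_\R\frac{|u|^2}{N}\,ds .
\]

By a \emph{wormhole} we mean a smooth solution of \eqref{edm} of the form \eqref{ansatz-g}, \eqref{ansatz-psi}, defined for all $s\in\R$, with $u\not\equiv0$, such that as $s\to\pm\infty$
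\begin{equation}\label{flat}
\begin{gathered}
r\to\infty,\qquad W\to\omega_\pm\in(-m,m),\qquad u,\ Q-Q_\pm=O(e^{-c|s|}),\\
N^2,\ r'^2=1-\frac{2M_\pm}{r}+\frac{Q_\pm^2+P^2}{r^2}+O(e^{-c|s|})
\end{gathered}
\end{equation}
for some $c>0$, with the same bounds for all derivatives of the remainders. Thus each end is exponentially close to a Reissner--Nordstr\"om end of mass $M_\pm$. Since $N$ and $1/N$ are bounded and the slices $t=\mathrm{const}$ are complete, a wormhole is globally hyperbolic and has no horizon. It is geodesically complete, because conservation of $N^2\dot t$ bounds the speed of every geodesic. It is traversable, since the light rays $ds=\pm N\,dt$ run from one end to the other. We call it \emph{mirror-symmetric} if $N$ and $r$ are even after a translation of $s$.

Wormholes in the system \eqref{edm}, with $P=0$, were proposed by Bl\'azquez-Salcedo, Knoll and Radu \cite{BKR}. They gave an explicit solution with massless, non-normalizable spinors, and numerical configurations with $m>0$ obtained by reflection across the throat. The latter were questioned in \cite{BBKS}, and Danielson, Satishchandran, Wald and Weinbaum \cite{DSWW} proved that they do not solve the equations at the throat. Konoplya and Zhidenko \cite{KZ} then computed smooth asymmetric configurations; see \cite{DF} for further numerical families. In the opposite direction, Kain \cite{Kain} saw black holes form in numerical evolutions of the asymmetric configurations, and Weinbaum \cite{Weinbaum} gave numerical evidence that there are no wormholes of positive frequency when the Maxwell field is absent. To our knowledge, no existence proof has been given for any choice of the parameters.

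We prove that wormholes exist, and we find their asymptotics for small particle number.

\begin{theorem}\label{theorem-main}
Let $m>0$ and $q,Q_0,P\in\R$ satisfy
\[
2qP\in\mathbb{Z},\qquad |qQ_0|<mL,\qquad\text{where } L:=\sqrt{Q_0^2+P^2}.
\]
Let $\kappa$ be as in \eqref{kappa}, let $j\ge0$ be an integer, and put
\begin{equation}\label{def-Lambda}
\Lambda=j+\tfrac12+\sqrt{\kappa^2+m^2L^2-q^2Q_0^2}\,.
\end{equation}
There is $\cN_*>0$ such that for every $\cN\in(0,\cN_*)$ there is a wormhole with particle number $\cN$, magnetic charge $P$ and $Q(0)=Q_0$. As $\cN\to0$, these wormholes have the following properties.
\begin{enumerate}
\item Locally uniformly in $s$, one has $r\to L$ and $N/N(0)\to\cosh(s/L)$. Moreover,
\[
W(0)\to-\frac{\Lambda}{L},\qquad N(0)=\frac{\Lambda\cN}{2L^2}\,(1+o(1)).
\]
\item Both ends have positive mass and are overcharged:
\[
M_\pm\to L,\qquad Q_\pm^2+P^2-M_\pm^2=\Bigl(\frac{\Lambda\cN}{2L}\Bigr)^2(1+o(1)).
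\]
\item One has $\omega_\pm\to\pm qQ_0/L$. If $qQ_0=0$, then
\[
\omega_\pm=\frac{q^2P^2-\Lambda^2}{2L^3}\,\cN+o(\cN).
\]
\end{enumerate}
If $\kappa=0$ and $Q_0=0$, the wormholes can be chosen with $N$, $r$, $V$ and $|u|$ even. If $\kappa\ne0$, then no wormhole, of any particle number, is mirror-symmetric.
\end{theorem}

\begin{corollary}\label{cor-main}
Let $m>0$.
\begin{enumerate}
\item If $|q|<m$, there are purely electric wormholes supported by two Dirac fields in a singlet state.
\item If $q\ne0$, there are mirror-symmetric wormholes supported by one Dirac field.
\item If $|q|>m$ and $n>|q|/(|q|-m)$, there are mirror-symmetric wormholes supported by $n$ Dirac fields for which $V\to0$ at both ends and $0<\omega<m$. In particular, two fields suffice when $|q|>2m$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $P=0$, $Q_0\neq0$ and $\kappa=\pm1$. For (2) and (3), take $Q_0=0$, $\kappa=0$, $j=0$ and $P=n/(2q)$, with $n=1$ in (2). Then $|qP|=n/2$ and $\Lambda=\frac12+\frac{mn}{2|q|}$, so the hypothesis of (3) says that $|qP|>\Lambda$.
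\end{proof}

\begin{remark}\label{remark-scaling}
For $\varrho>0$, the equations are invariant under multiplication of $(t,s,r,Q,P)$ by $\varrho$, of $(m,q,\omega,W)$ by $\varrho^{-1}$, and of $u$ by $\varrho^{1/2}$. This multiplies $\cN$ by $\varrho^2$. With $\varrho^2=n/\cN$, each $\psi_k$ has norm one. Hence, for a given ratio $q/m$ and all sufficiently small $m$, Corollary~\ref{cor-main} holds with the one-particle normalization of \cite{FSY}. The throat radius is then of order $1/m$, which is large compared with the Planck length.
\end{remark}

The idea of the proof comes from the construction of Dirac--Maxwell solitary waves by Comech and Stuart \cite{CS}, which makes rigorous an observation of Lisi \cite{Lisi}. A state taken from the negative part of the Dirac spectrum feels its own field with the opposite sign, as in the Klein paradox. One isolates this effect in a small amplitude scaling limit and then deforms the limiting solution. In \cite{CS}, electrostatic repulsion turns into attraction and the limit is the Choquard equation. Here gravitational focusing turns into defocusing, and the limit is a bound state on the Bertotti--Robinson spacetime $AdS_2\times S^2$. The flat ends recede to infinity in this limit. For that reason we replace the implicit function theorem of \cite{CS} by an estimate which is uniform up to spatial infinity, combined with a shooting argument of Wa\.zewski type \cite{Wazewski}. A numerical version of the two-sided shooting appears in \cite{KZ}.

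The picture of a long $AdS_2\times S^2$ throat, opened by a small negative energy and joined to nearly extremal exteriors, is due to Maldacena and Qi \cite{MQ} and to Maldacena, Milekhin and Popov \cite{MMP}. The latter paper also uses the modes with $\kappa=0$. It is a semiclassical analysis by matched asymptotics, in which the source is the Casimir energy of massless quantum fields.

Part (1) of Corollary~\ref{cor-main} settles the existence question in the model of \cite{BKR,KZ}. The theorem also accounts for the asymmetry and, at small amplitude, for the overcharging seen in \cite{KZ}. Solutions as in parts (2) and (3) do not seem to have been found before, even numerically. In part (3) the frequency is made positive by the electrostatic self-energy, while $W$ stays negative in the throat, so there is no conflict with \cite{Weinbaum}. All our statements concern the classical field equations. We make no claim about dynamical stability or about the quantized theory.

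In \S\ref{sect-radial} we derive the radial equations and describe the scaling. The limiting problem is solved in \S\ref{sect-limit}, and Theorem~\ref{theorem-main} is proved in \S\ref{sect-exist}.

\section{The radial system and heuristics on the long-throat limit}
\label{sect-radial}

To display the amplitude, we replace $u$ by $\sqrt\eps\,u$ in \eqref{ansatz-psi}. We write
\begin{gather*}
U=a^2+b^2,\qquad S=a^2-b^2,\qquad \Theta=2ab,\\
\Xi=WU-mS-\frac{\kappa}{r}\Theta,\qquad Z^2=Q^2+P^2 .
\end{gather*}
Consider the following autonomous system for $(r,N,p,K,Q,W,a,b)$, in the region $r,N>0$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
r'&=\eps pN, & p'&=-\frac{WU+\Xi}{rN^2},\\
N'&=\frac{KN}{r^2}, & K'&=\frac{Z^2-K^2}{r^2}+\eps\,\frac{2WU-mS}{N},\\
Q'&=\eps\,\frac{qU}{N}, & W'&=\frac{qQ-KW}{r^2},\\
a'&=-\frac\kappa r a+(m+W)b,\qquad & b'&=\frac\kappa r b+(m-W)a .
\end{aligned}\right.
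\end{equation}
It is supplemented by the constraint
\begin{equation}\label{constraint}
\mathcal{C}:=r'^2-1+\frac{2Kr'}{r}+\frac{Z^2}{r^2}-\frac{2\eps\,\Xi}{N}=0 .
\end{equation}

\begin{lemma}\label{lemma-radial}
The function $\mathcal C$ is constant along solutions of \eqref{sys}. If $\eps>0$ and $\mathcal C=0$, choose $V$ with $V'=-NQ/r^2$. Then $\omega:=NW+qV$ is constant, and \eqref{ansatz-g}, \eqref{ansatz-psi}, with $\sqrt\eps\,u$ in place of $u$, is a solution of \eqref{edm}. Its particle number is $\eps\int U/N\,ds$.
\end{lemma}

\begin{proof}
The equations for $a$ and $b$ give
\begin{equation}\label{bilinear}
U'=2m\Theta-\frac{2\kappa}{r}S,\qquad
S'=2W\Theta-\frac{2\kappa}{r}U,\qquad
\Theta'=2mU-2WS,
\end{equation}
and therefore
\begin{equation}\label{Xi-prime}
\Xi'=W'U+\frac{\kappa r'}{r^2}\Theta .
\end{equation}
Since $r''=Kr'/r^2-\eps(WU+\Xi)/(rN)$ and $2WU-mS=WU+\Xi+\kappa\Theta/r$, we obtain
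\[
\Bigl(r'^2+\frac{2Kr'}{r}+\frac{Z^2}{r^2}\Bigr)'
=\frac{2\eps}{r^2N}\bigl(\kappa r'\Theta+(qQ-KW)U-K\Xi\bigr)
=2\eps\Bigl(\frac{\Xi}{N}\Bigr)' .
\]
So $\mathcal C'=0$. Also $(NW)'=qNQ/r^2$, which shows that $\omega$ is constant.

In the frame with $e_0=N^{-1}\partial_t$ and $e_3=\partial_s$, the covariant derivatives are
\[
D_0=\frac{\partial_t+iqV}{N}+\frac{N'}{2N}\alpha^3,\qquad D_3=\partial_s,\qquad
D_l=\frac1r\hat D_l+\frac{r'}{2r}\alpha^l\alpha^3\quad(l=1,2).
\]
Put $\tilde\xi_k=-i\alpha^3\xi_k$, $\chi_k=a\xi_k+b\tilde\xi_k$ and $\mathcal D=-i\alpha^3\mathcal K$. The factor $1/(r\sqrt N)$ removes the terms with $N'$ and $r'$ from the Dirac equation, which becomes
\[
W\chi_k=-i\alpha^3\chi_k'+r^{-1}\mathcal D\chi_k+m\beta\chi_k .
\]
Since $\mathcal D$ and $\beta$ anticommute with $\alpha^3$, we have $\mathcal D\xi_k=\kappa\tilde\xi_k$, $\mathcal D\tilde\xi_k=\kappa\xi_k$ and $\beta\tilde\xi_k=-\tilde\xi_k$. Also $-i\alpha^3\tilde\xi_k=-\xi_k$. The Dirac equation is thus the last line of \eqref{sys}.

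The eigenspace of $\mathcal K$ is a unitary representation of $SU(2)$, so the total current and $T_{\mu\nu}$ are invariant under rotations. Their components with exactly one angular index therefore vanish, and $T_{11}=T_{22}$, $T_{12}=0$. For the same reason $\sum_k|\xi_k|^2=1/(4\pi)$. At each point $\xi_k$ and $\tilde\xi_k$ are orthogonal and have the same length, and $a,b$ are real. Hence $\chi_k^*\alpha^3\chi_k=0$ and $\im\chi_k^*\chi_k'=0$, so the radial current and $T_{03}$ vanish. The terms with $N'$ and $r'$ contribute only real quantities to $\psi_k^*\alpha_\mu D_\mu\psi_k$ (no summation), and we find
\[
\Bigl(\sum_k|\psi_k|^2,\ T_{00},\ T_{33},\ T_{11}+T_{22}\Bigr)
=\frac{\eps}{4\pi r^2N}\Bigl(U,\ WU,\ \Xi,\ \frac\kappa r\Theta\Bigr).
\]
Here we used $a'b-ab'=\Xi$. Maxwell's equations reduce to $Q'=\eps qU/N$. Einstein's equations reduce to
\begin{align}
r^2G_{00}&=1-r'^2-2rr''=\frac{2\eps WU}{N}+\frac{Z^2}{r^2},\label{G00}\\
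r^2G_{33}&=r'^2-1+\frac{2rr'N'}{N}=\frac{2\eps\,\Xi}{N}-\frac{Z^2}{r^2},\label{G33}\\
r^2G_{11}&=rr''+\frac{r^2N''+rr'N'}{N}=\frac{\eps\kappa\Theta}{rN}+\frac{Z^2}{r^2}.\label{G11}
\end{align}
Equation \eqref{G33} is \eqref{constraint}. The sum of \eqref{G00} and \eqref{G33} is the equation for $p'$. Adding twice \eqref{G11} to this sum gives the equation for $K'$. So all three hold.
\end{proof}

Besides $u\mapsto-u$, we use two symmetries of \eqref{sys}, \eqref{constraint}. One is the change of the unit of time,
\begin{equation}\label{time}
(N,p,u)\mapsto(cN,\,p/c,\,\sqrt c\,u),\qquad c>0,
\end{equation}
which preserves the particle number. The other is the reflection
\begin{equation}\label{reflection}
s\mapsto-s,\qquad (p,K,Q,b,\kappa)\mapsto-(p,K,Q,b,\kappa).
\end{equation}
By Remark~\ref{remark-scaling} we may assume from now on that $L=1$. We set
\[
w=qQ_0,\qquad \eta=\tfrac12(m-|w|)>0,\qquad
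\mu=\sqrt{m^2+\kappa^2},\qquad \nu=\sqrt{\mu^2-w^2}>0,
\]
so that $\Lambda=j+\frac12+\nu$.

The following picture guides the proof but is not used in it. At $\eps=0$ the spinor does not act on the metric or on the Maxwell field, and for every $\lambda\in\R$ we have the solution
\begin{equation}\label{ads}
\begin{gathered}
r=1,\qquad N=\cosh s,\qquad K=\tanh s,\qquad Q=Q_0,\\
W=W_\lambda:=\lambda\sech s+w\tanh s .
\end{gathered}
\end{equation}
This is $AdS_2\times S^2$, a throat of infinite length. For small $\eps>0$ we expect $r'\approx\eps p\cosh s$, so that $r$ moves away from $1$ when $|s|\approx\log(1/\eps)$. It increases towards both ends if $p(-\infty)<0<p(+\infty)$. The equation for $p$ is Raychaudhuri's equation, and under the null energy condition $p$ could only decrease. We shall see that for a normalized bound state on \eqref{ads} the total change of $p$ is exactly $-\lambda$. A negative eigenvalue therefore has the required effect. By the time $r$ has moved, the spinor is very small, and the solution should follow the extremal Reissner--Nordstr\"om exterior
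\[
u=0,\qquad K=Z=1,\qquad W=w,\qquad r'=1-1/r .
\]
Along this exterior $W$ stays in the gap $(-m,m)$, so the spinor can continue to decay.

\section{The long-throat limit: bound states on $AdS_2\times S^2$}
\label{sect-limit}

On the background \eqref{ads}, the Dirac equation is
\begin{equation}\label{dirac-ads}
u'=\mathsf A_\lambda u,\qquad \mathsf A_\lambda=\mathsf G-W_\lambda\mathsf J,\qquad
\mathsf G=\begin{bmatrix}-\kappa&m\\ m&\kappa\end{bmatrix},\qquad
\mathsf J=\begin{bmatrix}0&-1\\ 1&0\end{bmatrix}.
\end{equation}
Note that $\mathsf G^2=\mu^2$, $\mathsf J^2=-1$ and $\mathsf{GJ}=-\mathsf{JG}$. Write $a+ib=|u|e^{i\varphi}$ and $m+i\kappa=\mu e^{i\gamma}$. Then \eqref{dirac-ads} becomes
\begin{equation}\label{pruefer}
\varphi'=\mu\cos(2\varphi-\gamma)-W_\lambda,\qquad (\log|u|)'=\mu\sin(2\varphi-\gamma).
\end{equation}
The equal spacing of the eigenvalues below is a familiar consequence of the $SL(2,\R)$ symmetry of $AdS_2$. We give a direct proof of what we need.

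\begin{lemma}\label{lemma-modes}
For $\lambda=-\Lambda$, equation \eqref{dirac-ads} has a solution $\hat u\not\equiv0$ with $|\hat u|\le Ce^{-\nu|s|}$. If $w=0$, then $|\hat u|$ is even. If $w=\kappa=0$, then one component of $\hat u$ is even and the other is odd.
\end{lemma}

\begin{proof}
Let $j=0$. Define a smooth function $\varphi$ by
\[
\mu e^{i(2\varphi-\gamma)}=-(\nu+iw)(\sech s+i\tanh s).
\]
Then $\varphi'=\frac12\sech s$ and $\mu\cos(2\varphi-\gamma)=-\nu\sech s+w\tanh s$. So the first equation in \eqref{pruefer} holds with $\lambda=-\frac12-\nu$. The second becomes $(\log|u|)'=-\nu\tanh s-w\sech s$, which gives the decay.

To pass from $\lambda$ to $\lambda-1$, put $\tau=\lambda-\frac12$ and
\[
\mathsf B=\mathsf G+f+h\mathsf J,\qquad f=\tau\tanh s-w\sech s,\qquad h=-\tau\sech s-w\tanh s .
\]
We have $W_\lambda+W_{\lambda-1}=-2h$, $f'=-h\sech s$ and $h'=f\sech s$. Hence
\[
\mathsf B\mathsf A_\lambda-\mathsf A_{\lambda-1}\mathsf B
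=(W_\lambda+W_{\lambda-1}+2h)\,\mathsf{JG}+(h-f\mathsf J)\sech s=-\mathsf B' .
\]
Thus $\mathsf B$ maps solutions for $\lambda$ to solutions for $\lambda-1$. It is bounded, and $\det\mathsf B=f^2+h^2-\mu^2=\tau^2-\nu^2$ is positive when $\lambda\le-\frac12-\nu$. The first claim follows by induction on $j$.

Now let $w=0$, so that $W_\lambda$ is even. The orthogonal matrix
$\mathsf R=\mu^{-1}\left[\begin{smallmatrix}m&\kappa\\ \kappa&-m\end{smallmatrix}\right]$
satisfies $\mathsf R^2=1$ and anticommutes with $\mathsf G$ and $\mathsf J$. So $\mathsf R\hat u(-s)$ is another decaying solution. The Wronskian of two decaying solutions is constant, hence zero. Therefore $\mathsf R\hat u(-s)=\pm\hat u(s)$, which gives the remaining claims.
\end{proof}

Hats will denote quantities evaluated on \eqref{ads} with $\lambda=-\Lambda$ and $u=\hat u$. We normalize $\hat u$ by
\begin{equation}\label{normalization}
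\int_\R\hat U\sech s\,ds=1 .
\end{equation}
The next identity is the place where the sign of the eigenvalue matters.

\begin{lemma}\label{lemma-defocus}
The equation $\hat p'=-(\hat W\hat U+\hat\Xi)\sech^2s$ has a solution with $\hat p(\pm\infty)=\pm\Lambda/2$. If $w=\kappa=0$, this solution is odd.
\end{lemma}

\begin{proof}
By \eqref{Xi-prime}, $\hat\Xi'=\hat W'\hat U$. Also $W_\lambda\sech^2s-W_\lambda'\tanh s=\lambda\sech s$. Integrating by parts and using \eqref{normalization}, we get
\[
\int_\R(\hat W\hat U+\hat\Xi)\sech^2s\,ds
=\int_\R\bigl(\hat W\sech^2s-\hat W'\tanh s\bigr)\hat U\,ds=-\Lambda .
\]
So $\hat p(+\infty)-\hat p(-\infty)=\Lambda$, and it remains to choose the constant of integration. If $w=\kappa=0$, then $\hat p'$ is even by Lemma~\ref{lemma-modes}.
\end{proof}

We shall use repeatedly the following consequence of \eqref{bilinear} and $|S|\le U$. It holds for every solution of \eqref{sys}, whatever the value of $r$:
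\begin{equation}\label{cone}
\Theta'\ge2(m-|W|)\,U .
\end{equation}
Since $\hat W\to\pm w$ and $\hat\Theta\to0$ as $s\to\pm\infty$, it shows that
\begin{equation}\label{hat-sign}
s\,\hat\Theta(s)<0\qquad\text{for all large }|s| .
\end{equation}

\section{Proof of existence of wormholes in the Einstein--Dirac--Maxwell system}
\label{sect-exist}

On a bounded interval, solutions of \eqref{sys} depend continuously on $\eps\ge0$. The first lemma controls them beyond such an interval, uniformly in $\eps$, for as long as $\Theta$ keeps the sign of a decaying solution. Constants in this section may depend on $m,q,Q_0,\kappa,j$.

\begin{lemma}\label{lemma-exterior}
There are $C_0,\vartheta_0>0$, with $C_0\vartheta_0\le\min\{\frac18,\frac\eta2,\frac\Lambda{32}\}$, for which the following holds. Let $0\le\eps\le1$ and $0<\vartheta\le\vartheta_0$. Suppose that a solution of \eqref{sys} satisfies at some point $s_0$
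\begin{equation}\label{entry}
\begin{gathered}
r>\tfrac12,\qquad N>1,\qquad p>\tfrac\Lambda8,\qquad -\vartheta<\Theta<0,\\
|K-1|+|Q-Q_0|+|W-w|<\vartheta .
\end{gathered}
\end{equation}
Let $[s_0,s_+)$ be the largest interval on which it exists and $\Theta<0$. On this interval $r$ and $N$ are nondecreasing, and
\begin{gather}
|K-1|+|Q-Q_0|+|W-w|+|p-p(s_0)|\le C_0\vartheta,\label{est-1}\\
\int_s^{s_+}\bigl(U+|p'|\bigr)\,ds'\le C_0\vartheta\,e^{-2\eta(s-s_0)} .\label{est-2}
\end{gather}
If $s_+<\infty$, the solution extends past $s_+$, with $\Theta(s_+)=0$ and $\Theta'(s_+)>0$.
\end{lemma}

\begin{proof}
Assume $\vartheta_0<\min\{\frac12,\eta\}$. Let $[s_0,s_1)\subset[s_0,s_+)$ be the largest interval on which
\begin{equation}\label{bootstrap}
|K-1|<\tfrac12,\qquad |W-w|<\eta,\qquad p>0 .
\end{equation}
There $r$ and $N$ are nondecreasing, so $r>\frac12$ and $N>1$. Since $|W|<m-\eta$, \eqref{cone} gives $\Theta'\ge2\eta U\ge2\eta|\Theta|$. As $\Theta<0$, it follows that
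\[
2\eta\int_s^{s_1}U\,ds'\le|\Theta(s)|\le\vartheta e^{-2\eta(s-s_0)} .
\]
By \eqref{sys}, $|p'|+|Q'|\le CU$. On $[s_0,s_1)$ this proves \eqref{est-2}, with $s_1$ in place of $s_+$, and the bounds for $p$ and $Q$ in \eqref{est-1}.

If $v'=-h\,(v-f_1)+f_2$ with $h\ge0$, then variation of constants gives
\[
|v|\le|v(s_0)|+\sup|f_1|+\int|f_2| .
\]
Since $Z^2=1+Q^2-Q_0^2$, this applies to $v=K-1$ with
\[
h=\frac{K+1}{r^2},\qquad f_1=\frac{Q^2-Q_0^2}{K+1},\qquad |f_2|\le CU .
\]
Hence $|K-1|\le C\vartheta$. It then applies to $v=W-w$ with $h=K/r^2$, $f_1=qQ/K-w$ and $f_2=0$, and gives $|W-w|\le C\vartheta$. This determines $C_0$, independently of $\eps$, $\vartheta$ and $s_0$. We decrease $\vartheta_0$ so that $C_0\vartheta_0$ is as small as stated.

Suppose that $s_1<\infty$. The functions $p,K,Q,W$ are bounded on $[s_0,s_1)$. The equations for $N$, $u$ and $r$ then show that these are bounded too, so the solution extends past $s_1$. By \eqref{est-1}, the inequalities \eqref{bootstrap} still hold at $s_1$. Therefore $s_1=s_+$ and $\Theta(s_+)=0$. Finally $\Theta'(s_+)\ge2\eta U(s_+)>0$, because $u$ is a nonzero solution of a linear system.
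\end{proof}

A solution for which $\Theta$ never changes sign has a flat end.

\begin{lemma}\label{lemma-flat}
In Lemma~\ref{lemma-exterior}, assume that $\eps>0$, $s_+=\infty$ and $\mathcal C=0$. Then
\begin{equation}\label{eps-N}
\eps N(s)\le\eps N(s_0)+48/\Lambda,\qquad s\ge s_0 .
\end{equation}
The functions $N,p,K,Q,W$ have finite limits $N_+,p_+,M_+,Q_+,\omega_+$ at $+\infty$, and $\eps p_+N_+=1$. The conditions \eqref{flat} hold at $+\infty$, with $N/N_+$ in place of $N$.
\end{lemma}

\begin{proof}
By \eqref{est-1}, $p\ge\Lambda/16$ and $K\le\frac32$. So $r'\ge\eps\Lambda/16$, and $r^{-2}$ is integrable. Integration of $\eps N'=Kr'/(pr^2)$ gives \eqref{eps-N}. Thus $N$ has a limit, and $r'$ is bounded. The derivatives of $p,K,Q,W$ are integrable, so these functions have limits as well, with $|\omega_+|\le m-\eta$.

From $|U'|\le CU$ and \eqref{est-2} we get $U(s)\le C\int_s^{s+1}U=O(e^{-2\eta s})$. The constraint \eqref{constraint} now gives $r'\to1$, that is, $\eps p_+N_+=1$. Define $M(s)$ by
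\[
r'^2=1-\frac{2M}{r}+\frac{Z^2}{r^2}.
\]
By \eqref{constraint} and \eqref{G00},
\[
M=Kr'+\frac{Z^2}{r}-\frac{\eps r\,\Xi}{N},\qquad
M'=\eps\Bigl(r'W+\frac{qQ}{r}\Bigr)\frac UN .
\]
Hence $M\to M_+$. The derivatives $M'$, $Q'$, $p'$ are quadratic forms in $u$ whose coefficients are polynomials in the bounded functions $r^{-1},N^{\pm1},p,K,Q,W$. By \eqref{sys}, the same is true of their higher derivatives, and every derivative of $u$ is $O(|u|)$. So $u$, $M-M_+$, $Q-Q_+$ and $p-p_+$ decay exponentially with all their derivatives. Since $N/N_+=r'p_+/p$, this proves \eqref{flat}.
\end{proof}

The reflection \eqref{reflection} replaces $(Q_0,w,\kappa)$ by $(-Q_0,-w,-\kappa)$ and leaves $\eta$ and $\Lambda$ unchanged. It yields versions of both lemmas for $s\to-\infty$, and we take the same constants on the two sides.

We now set up the shooting. Let $\hat\varphi$ be a continuous argument of $\hat a+i\hat b$. Given parameters $(x,y,z,\eps)$, we solve \eqref{sys} with the following data at $s=0$:
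\begin{equation}\label{data}
\begin{gathered}
N=1,\qquad K=0,\qquad Q=Q_0,\qquad |u|=|\hat u(0)|,\\
\varphi=\hat\varphi(0)+x,\qquad W=-\Lambda+y,\qquad p=\hat p(0)+z .
\end{gathered}
\end{equation}
The value $r(0)$ is fixed by the constraint, which at $s=0$ reads
\[
r^{-2}+2\eps\kappa\Theta\,r^{-1}=1-\eps^2p^2+2\eps(WU-mS).
\]
For small $\eps$ there is a unique positive root. It is continuous in the parameters and equals $1$ at $\eps=0$. By Lemma~\ref{lemma-radial}, $\mathcal C=0$ along the solution. At $\eps=0$ the background is \eqref{ads} with $\lambda=-\Lambda+y$, and $z$ only adds a constant to $p$.

\begin{proposition}\label{prop-exist}
For all sufficiently small $\cN>0$ there are parameters $(x,y,z,\eps)$ such that the solution with data \eqref{data} is global and, after a change \eqref{time} of the unit of time, is a wormhole with particle number $\cN$. As $\cN\to0$,
\begin{equation}\label{convergence}
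(x,y,z)\to0,\qquad \eps/\cN\to1,\qquad p(\pm\infty)\to\pm\Lambda/2 .
\end{equation}
If $\kappa=Q_0=0$, one can take $x=z=0$, and then $N,r,V,|u|$ are even.
\end{proposition}

\begin{proof}
\emph{Step 1: the parameter set.}
By Lemmas~\ref{lemma-modes} and \ref{lemma-defocus}, we can fix $s_0>0$ so large that \eqref{hat-sign} holds for $|s|\ge s_0$, that the limiting solution satisfies \eqref{entry} with $\vartheta=\vartheta_0$ at $s_0$ and the reflected conditions at $-s_0$, and that
\[
\Bigl|\hat p(\pm s_0)\mp\frac\Lambda2\Bigr|<\frac\Lambda{16},\qquad
\int_{-s_0}^{s_0}\hat U\sech s\,ds>\frac34 .
\]
Since $\Theta=U\sin2\varphi$, for $\pm s\ge s_0$ the angle $\hat\varphi(s)$ stays in one component $I_\pm$ of $\R\setminus\frac\pi2\mathbb Z$.

Consider the compact set of parameters
\[
\mathcal P=\bigl\{|x-y|\le\delta,\ \ |x+y|\le\delta,\ \ |z|\le\Lambda/4,\ \ 0\le\eps\le\eps_1\bigr\}.
\]
By continuous dependence, we can choose $\delta>0$ and $\eps_1\in(0,1]$ so that for all parameters in $\mathcal P$ the solution exists on $[-s_0,s_0]$, satisfies the hypotheses of Lemma~\ref{lemma-exterior} at both endpoints, and obeys
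\begin{equation}\label{core}
\varphi(\pm s_0)\in I_\pm,\qquad
\Bigl|p(\pm s_0)\mp\frac\Lambda2-z\Bigr|<\frac\Lambda{16},\qquad
\frac34<\int_{-s_0}^{s_0}\frac UN\,ds<\frac54 .
\end{equation}
Note that the second condition gives $\pm p(\pm s_0)>3\Lambda/16$ for all $|z|\le\Lambda/4$.

\emph{Step 2: the shooting map.}
Let $s_+\in(s_0,\infty]$ and $s_-\in[-\infty,-s_0)$ be given by Lemma~\ref{lemma-exterior} and its reflection. They are the first points, moving outwards, at which $\varphi$ leaves $I_\pm$. Define
\[
E_\pm=\begin{cases}
e^{-|s_\pm|}&\text{if $s_\pm$ is finite and }\varphi(s_\pm)=\sup I_\pm,\\
-e^{-|s_\pm|}&\text{if $s_\pm$ is finite and }\varphi(s_\pm)=\inf I_\pm,\\
0&\text{if }s_\pm=\pm\infty,
\end{cases}
\]
and
\[
E_0=p(s_+)+p(s_-),\qquad H=\int_{s_-}^{s_+}\frac UN\,ds .
\]
These four functions are continuous on $\mathcal P$. Indeed, if $s_+<\infty$, it is a simple zero of $\Theta$. It then moves continuously with the parameters, and $\varphi(s_+)$ is locally constant. If $s_+=\infty$, then for any finite $s_1$ we have $s_+>s_1$ for nearby parameters. This proves the continuity of $E_+$ and of $\min\{s_+,s_1\}$, and the same holds on the left. So $E_0$ and $H$ become continuous if $s_\pm$ are truncated at $\pm s_1$. By \eqref{est-2}, the truncated functions converge uniformly on $\mathcal P$ as $s_1\to\infty$.

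From \eqref{est-1}, \eqref{est-2} and \eqref{core} we have, on all of $\mathcal P$,
\begin{equation}\label{E0-H}
|E_0-2z|<\frac{3\Lambda}{16},\qquad \frac34<H<\frac32 .
\end{equation}

\emph{Step 3: the signs at $\eps=0$.}
We claim that for $\eps=0$ and $(x,y)\ne(0,0)$,
\begin{equation}\label{signs}
\begin{aligned}
E_+&>0\ \text{ if }x\ge0\ge y,&\qquad E_+&<0\ \text{ if }x\le0\le y,\\
E_-&>0\ \text{ if }x,y\ge0,& E_-&<0\ \text{ if }x,y\le0 .
\end{aligned}
\end{equation}
Here $W=\hat W+y\sech s$. By \eqref{dirac-ads}, the Wronskian $Y=\hat ab-\hat ba$ satisfies
\[
Y=|\hat u||u|\sin(\varphi-\hat\varphi),\qquad
Y'=-y\,|\hat u||u|\cos(\varphi-\hat\varphi)\sech s .
\]
Let $x\ge0\ge y$. Comparison in the scalar equation \eqref{pruefer} gives $\varphi>\hat\varphi$ for $s>0$. So $\varphi$ cannot leave $I_+$ through its lower endpoint. If $s_+=\infty$, then $0<\varphi-\hat\varphi<\pi/2$ on $[s_0,\infty)$, and $Y$ is positive and nondecreasing there. This is impossible, since $u$ and $\hat u$ are square integrable on $[s_0,\infty)$ by \eqref{est-2} and Lemma~\ref{lemma-modes}. Hence $E_+>0$.

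Let $x,y\ge0$. Comparison in the backward direction gives $\varphi>\hat\varphi$ for $s<0$. If $s_-=-\infty$, then $Y>0$ and $Y'\le0$ on $(-\infty,-s_0]$, which is impossible for the same reason. Hence $E_->0$. The other two cases follow by reversing the inequalities.

\emph{Step 4: a zero of the shooting map.}
On the face $x-y=\delta$ of $\mathcal P$ one has $x\ge0\ge y$. In the same way, each of the other three faces $x\pm y=\mathrm{const}$ lies in one of the quadrants in \eqref{signs}. By compactness, there is $\eps_2\in(0,\eps_1]$ such that for $\eps\le\eps_2$
\[
\pm E_+>0\ \text{ when }x-y=\pm\delta,\qquad
\pm E_->0\ \text{ when }x+y=\pm\delta .
\]
Let $0<\cN<\eps_2/2$, and restrict $\eps$ to $[\cN/2,2\cN]$. By \eqref{E0-H}, $\pm E_0>0$ when $z=\pm\Lambda/4$. Also $\eps H-\cN$ is negative at $\eps=\cN/2$ and positive at $\eps=2\cN$.

The Poincar\'e--Miranda theorem \cite{Kulpa} states that a continuous map from a box in $\R^k$ to $\R^k$ has a zero if, for each $i$, its $i$th component has opposite signs on the $i$th pair of opposite faces. We apply it to $(E_+,E_-,E_0,\eps H-\cN)$ in the coordinates $(x-y,x+y,z,\eps)$.

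At the resulting zero, $s_\pm=\pm\infty$. So the solution is global, and Lemma~\ref{lemma-flat} applies at both ends. Since $E_0=0$, the two limits of $N$ have the same value
\begin{equation}\label{N-infty}
N_\infty=\frac{1}{\eps\,p(+\infty)} .
\end{equation}
We apply \eqref{time} with $c=1/N_\infty$, and then Lemma~\ref{lemma-radial}. The result is a wormhole with particle number $\eps H=\cN$.

If $\kappa=Q_0=0$, we fix $x=z=0$ instead. By Lemmas~\ref{lemma-modes} and \ref{lemma-defocus}, the data are invariant under \eqref{reflection}, possibly composed with $u\mapsto-u$. By uniqueness, so is the solution. Thus $s_-=-s_+$ and $E_0=0$, and it suffices to apply the Poincar\'e--Miranda theorem to $(E_+,\eps H-\cN)$ on the rectangle $|y|\le\delta$, $\cN/2\le\eps\le2\cN$. The functions $N,r,|u|$ are even. Since $Q$ is odd, $V$ is even.

\emph{Step 5: the limit $\cN\to0$.}
Any limit point of the chosen parameters has $\eps=0$ and $E_+=E_-=E_0=0$. The four quadrants in \eqref{signs} cover the plane, so $x=y=0$ at this point. Then $E_0=2z$, so $z=0$. At the origin of $\mathcal P$ we have $H=1$ and $p(s_\pm)=\pm\Lambda/2$. The continuity proved in Step 2, which applies to each of $p(s_\pm)$, gives \eqref{convergence}.
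\end{proof}

\begin{lemma}\label{lemma-asymptotics}
The wormholes of Proposition~\ref{prop-exist} have properties (1)--(3) of Theorem~\ref{theorem-main}.
\end{lemma}

\begin{proof}
We keep the normalization $N(0)=1$ and treat the end $s\to+\infty$. The other end follows by reflection. By \eqref{convergence}, the solution converges locally uniformly to the limiting one. By \eqref{N-infty},
\begin{equation}\label{redshift}
N_\infty^{-1}=\tfrac12\Lambda\cN\,(1+o(1)).
\end{equation}
This proves (1).

For (2), the system \eqref{sys} gives
\[
\bigl(N^2(Z^2-K^2)\bigr)'=2\eps N\bigl(qQU-K(2WU-mS)\bigr).
\]
The factor $\eps N$ is uniformly bounded by \eqref{eps-N}, and it tends to zero locally uniformly. By \eqref{est-1} and \eqref{est-2}, the integral of the right-hand side over $[0,\infty)$ tends to zero. At $s=0$ we have $N^2(Z^2-K^2)=1$. Hence
\[
N_\infty^2\,(Q_+^2+P^2-M_+^2)\to1 .
\]
Since $|Q_+-Q_0|\le|q|\cN$ and $M_+\ge\frac12$, this and \eqref{redshift} give (2).

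For (3), let $0<\vartheta\le\vartheta_0$. Choose $s_1\ge s_0$ at which the limiting solution satisfies \eqref{entry} with this $\vartheta$. For small $\cN$ our solution satisfies it too, and \eqref{est-1} gives $|\omega_+-w|\le C_0\vartheta$. So $\omega_+\to w$.

Now let $qQ_0=0$, and put $H_+(s)=\int_0^sU/N\,ds'$. Then $qQ=\eps q^2H_+$. Integrating $(NW)'=qNQ/r^2$ and using $\eps N=r'/p$, we obtain for any $s_1\ge s_0$
\[
N_\infty\omega_+=W(0)+\eps q^2\int_0^{s_1}\frac{NH_+}{r^2}\,ds
+q^2\int_{s_1}^\infty\frac{H_+}{p}\,\frac{r'}{r^2}\,ds .
\]
For fixed $s_1$ the middle term tends to zero. The positive measure $r'r^{-2}ds$ on $[s_1,\infty)$ has total mass $1/r(s_1)$, which tends to $1$. Since $|\hat u|$ is even, the limiting solution has $H_+(\infty)=\frac12$ and $p(\infty)=\Lambda/2$. Together with \eqref{est-2}, this shows that
\[
\lim_{s_1\to\infty}\ \limsup_{\cN\to0}\ \sup_{s\ge s_1}\Bigl|\frac{H_+}{p}-\frac1\Lambda\Bigr|=0 .
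\]
Therefore $N_\infty\omega_+\to-\Lambda+q^2/\Lambda$. Here $q^2=q^2(Q_0^2+P^2)=q^2P^2$, and (3) follows from \eqref{redshift}.
\end{proof}

\begin{remark}
The value \eqref{def-Lambda} can be compared with \cite[Table I]{KZ}, where $P=0$, $\kappa^2=1$, and $m=0.2$, $q=0.03$ in units of the throat radius. The solutions there are selected by $N'=0$ at the throat rather than by $N(+\infty)=N(-\infty)$; this corresponds to another choice of $z$, which does not affect the limiting eigenvalue. The first members of the two tabulated families have, at the throat,
\[
W=-\frac{0.0003901}{0.000257}\approx-1.52,\qquad W=-\frac{0.0011131}{0.000442}\approx-2.52 .
\]
Formula \eqref{def-Lambda} gives $\Lambda\approx1.519$ for $j=0$ and $\Lambda\approx2.519$ for $j=1$.
\end{remark}

It remains to prove the last assertion of Theorem~\ref{theorem-main}, which involves no smallness assumption.

\begin{lemma}\label{lemma-mirror}
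A wormhole with $\kappa\ne0$ is not mirror-symmetric.
\end{lemma}

\begin{proof}
By the computation in Lemma~\ref{lemma-radial}, a wormhole satisfies \eqref{sys} and \eqref{G11} with $\eps=1$. Suppose that $N$ and $r$ are even. Then so is
\[
\Phi:=r^4G_{11}=\frac{\kappa r\Theta}{N}+Z^2 .
\]
By \eqref{flat}, $\Phi\to Q_\pm^2+P^2$ as $s\to\pm\infty$. These two limits must have the same value $\Phi_\infty$.

Since $|\omega_\pm|<m$, \eqref{cone} gives $\Theta'\ge cU>0$ for large $|s|$. As $\Theta\to0$, we have $s\,\Theta(s)<0$ for large $|s|$, and the integral of $U$ from $s$ to the nearer infinity is at most $|\Theta(s)|/c$. Since $Q'=qU/N$, it follows that $Z^2-\Phi_\infty=O(|\Theta|)$. Because $r\to\infty$ and $N\to1$,
\[
\Phi-\Phi_\infty=\kappa r\Theta\,(1+o(1))\qquad\text{as }s\to\pm\infty .
\]
The right-hand side has opposite signs at the two ends. This contradicts the evenness of $\Phi$.
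\end{proof}

Proposition~\ref{prop-exist} and Lemmas~\ref{lemma-asymptotics} and \ref{lemma-mirror} prove Theorem~\ref{theorem-main} for $L=1$. The general case follows from the scaling in Remark~\ref{remark-scaling}.

\end{document}
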